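\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[a4paper,textwidth=6.35in,textheight=9.15in,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pa}{\operatorname{par}}

\title[Large automorphism groups in every genus]{Function Fields of Every Genus over a Finite Field with Linearly Many Automorphisms}
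\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Accola and Maclachlan proved that in every genus $g\ge2$ there is a compact Riemann surface with at least $8(g+1)$ automorphisms, and that this is best possible for infinitely many $g$. Over a fixed finite field, groups of order linear in $g$ were known only for sparse sequences of genera, and the bound available in every genus was of order $g/\log g$.

We prove a theorem of Accola--Maclachlan type over every finite field. For each prime $p$ there is a constant $c_p>0$ such that, for every $g\ge2$, some function field of genus $g$ over $\F_p$ has a $p$-group of at least $c_pg$ automorphisms, acting regularly on a set of rational places. More generally, the congruence imposed by the Hurwitz formula is the only restriction on the large genera of Galois $p$-extensions of a given function field whose degree is proportional to the genus. We also show that $|\Aut(F/\F_q)|\le C_q(g-1)$ whenever $g-1$ is prime, so the linear order cannot be improved.
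\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, the size of the largest automorphism group in genus $g\ge2$ is described by two classical theorems. By Hurwitz, it is at most $84(g-1)$. By Accola \cite{Accola} and Maclachlan \cite{Maclachlan}, it is at least $8(g+1)$ for \emph{every} $g$, with equality infinitely often. The lower bound comes from the curve $y^2=x^{2g+2}-1$. It needs roots of unity of order $2g+2$, so it says little about automorphisms defined over a fixed finite field.

Let $q$ be a power of the prime $p$. A function field $F/\F_q$ always has full constant field $\F_q$, and $g_F$ is its genus. For $g\ge2$ put
\[
 a_q(g)=\max_{g_F=g}|\Aut(F/\F_q)|,\qquad
 s_q(g)=\max_{g_F=g}\ \max_{\substack{G\le\Aut(F/\F_q)\\ G\text{ solvable}}}|G|.
\]

Stichtenoth, C.~Xing and Z.~Xing \cite{SXX} recently proved an analogue of the Hurwitz bound for solvable groups: there is a constant $C_q^{(\mathrm{sol})}$ such that
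\begin{equation}\label{eq:SXX}
 s_q(g)\le C_q^{(\mathrm{sol})}(g-1)\qquad(g\ge2).
\end{equation}
They also used class field towers and a recursive tower to show that $\limsup s_q(g)/g>0$. Each of these constructions reaches only $(\log X)^{O(1)}$ of the genera up to $X$.

For an arbitrary genus less was known. Kresch, Wetherell and Zieve \cite{KWZ} constructed abelian extensions of $\F_q(x)$ of every genus with $\gg g/\log g$ rational places, which gives $s_q(g)\gg g/\log g$. Abelian groups cannot do better, by \cite{MaXing} and its sharp form \cite{MXX}. For rational places the logarithm was removed by Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite{EHKPWZ}. They adjust the genus by a double cover of a curve in a tower, and this step does not preserve the automorphisms.

Our main result gives linearly many automorphisms and linearly many rational places at once, in every genus.

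\begin{theorem}\label{thm:main}
For every prime $p$ there is a constant $c_p>0$ with the following property. For every $g\ge2$ there are a function field $F/\F_p$ of genus $g$ and a $p$-group $G\le\Aut(F/\F_p)$ such that
\[
 |G|\ge c_p\,g
\]
and $G$ acts regularly on a set of rational places of $F$.
\end{theorem}

By extension of constants, the same holds over every field of characteristic $p$. Theorem~\ref{thm:main} follows from a statement about an arbitrary base field. If $F/E$ is a Galois $p$-extension of function fields over $\F_q$, the formulas of Hurwitz and Hilbert give
\begin{equation}\label{eq:congruence}
 2g_F\equiv 2g_E\pmod{p-1}.
\end{equation}
For large genera there is no other restriction, even when the degree is required to be proportional to the genus.

\begin{theorem}\label{thm:base}
Let $E/\F_q$ be a function field and let $S$ be a finite set of places of $E$. There is a constant $c>0$ such that every sufficiently large integer $g$ with $2g\equiv2g_E\pmod{p-1}$ is the genus of a function field $F/\F_q$ with the following properties: $F/E$ is a Galois $p$-extension, all places of $S$ split completely in it, and $[F:E]\ge cg$.
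\end{theorem}

The second half of the Accola--Maclachlan theorem says that the lower bound is sharp in infinitely many genera. Up to the constant, this is also true here.

\begin{theorem}\label{thm:prime}
For every $q$ there is a constant $C_q$ such that $a_q(g)\le C_q(g-1)$ whenever $g-1$ is prime.
\end{theorem}

This is the inequality conjectured in \cite{SXX}, for these genera. We make no claim about it for other genera. Riemann surfaces with $g-1$ prime were studied by Belolipetsky and Jones \cite{BJ}. Combining \eqref{eq:SXX} with Theorems~\ref{thm:main} and~\ref{thm:prime}, we obtain the following.

\begin{corollary}\label{cor:order}
For every $q$ one has $c_p\,g\le s_q(g)\le C_q^{(\mathrm{sol})}(g-1)$ for all $g\ge2$, and
\[
 0<\liminf_{g\to\infty}\frac{a_q(g)}{g}<\infty .
\]
\end{corollary}

We briefly describe the method. At a totally ramified place with $n$ simple upper jumps $v_1<\dots<v_n$, the different exponent is $(p-1)\sum p^{i-1}(v_i+1)$. The jumps therefore behave like digits. Reaching a given genus digit by digit, with a compositum of Artin--Schreier extensions, is an idea of van der Geer and van der Vlugt \cite{GV}; see also \cite{KWZ}. In an abelian extension the jumps are integers. Hence $n$ distinct jumps cannot stay bounded, and this costs the factor $\log g$.

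We use non-abelian extensions whose jumps accumulate at a finite point. They are given by explicit systems of Artin--Schreier equations indexed by words. Each jump is a weighted sum of the pole orders of the letters of a word. Sums of this shape come from Abrashkin's nilpotent Artin--Schreier theory \cite{Abr1,Abr2}, which treats nilpotency class less than $p$. Imai \cite{Imai} studied jumps of unitriangular extensions by a method inspired by that theory. We need unbounded class, and we prove the required formula directly. Our systems have many optional central layers. Choosing among them at one place fixes the leading digits of the genus, and choosing among them at a second place fixes the rest.

Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:words} computes the jumps of a system indexed by words. Section~\ref{sec:different} constructs extensions of $\F_p(x)$ whose different is prescribed up to a bounded error. Theorems~\ref{thm:main} and~\ref{thm:base} are proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:prime} in Section~\ref{sec:upper}.

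\section{Preliminaries}\label{sec:prelim}

\subsection{Ramification theory}
We refer to \cite[Chapter IV]{Serre}. Let $L/K$ be a finite Galois extension with group $G$, and let $P$ be a place of $K$, with ramification index $e_P$ and different exponent $d_P$. Let $G^v$ be the upper ramification groups at a place above $P$. For $-1<v\le0$ this is the inertia group. A \emph{jump} at $P$ is a number $v$ with $G^{v'}\ne G^v$ for all $v'>v$.

The upper numbering is compatible with quotients, so a jump of a Galois subextension is a jump of $L/K$. The groups $G^v$ are unchanged by unramified base change. Hilbert's formula reads
\begin{equation}\label{eq:Hilbert}
 \frac{d_P}{e_P}=\int_{-1}^\infty\Bigl(1-\frac1{|G^v|}\Bigr)\,dv .
\end{equation}
Suppose that $|G|\le p^n$ and that there are $n$ distinct positive jumps $v_1<\dots<v_n$. Then $|G|=p^n$, the place $P$ is totally ramified, and
\begin{equation}\label{eq:digits}
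 d_P=\int_{-1}^\infty\bigl(p^n-[G:G^v]\bigr)\,dv=(p-1)\sum_{i=1}^np^{i-1}(v_i+1).
\end{equation}

\subsection{A criterion for the vanishing of $G^v$}
Let $K=\F_p((t))$, and let $\Omega$ be the completion of an algebraic closure of $K$, with valuation $\nu$ normalized by $\nu(t)=1$. Let $\K$ be the completion of $\Omega(z)$ for the Gauss valuation. Its residue field is $\overline{\F}_p(z)$. For a rational number $v>0$, choose $\tau\in\Omega$ with $\nu(\tau)=v$, put $\xi=\tau z$, and let
\[
 \iota:K\longrightarrow\K,\qquad t\longmapsto t(1+\xi),
\]
be the resulting continuous embedding. The next lemma is a form of the geometric description of the upper numbering in \cite{Deligne,AS}.

\begin{lemma}\label{lem:criterion}
Let $L\subset\Omega$ be a finite Galois extension of $K$ with group $G$. Then $G^v=1$ if and only if $\iota$ extends to an embedding $L\to\K$.
\end{lemma}

\begin{proof}
Write $L=k((\pi))$ and $t=\Phi(\pi)$ with $\Phi\in k[[X]]$. An extension of $\iota$ is isometric, and after composing with an element of $G$ it is the identity on $k$. So one exists exactly when $\Phi(X)=t(1+\xi)$ has a solution in the maximal ideal of $\K$. By Weierstrass preparation,
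\[
 \Phi(X)-t=U(X)\prod_{\sigma\in G_0}(X-\sigma\pi),
\]
where $G_0$ is the inertia group, of order $e$, and $U$ is a unit power series.

A solution satisfies $\sum_\sigma\nu(X-\sigma\pi)=1+v$. Replacing $\pi$ by a conjugate, assume that $\nu(X-\pi)=(1+s)/e$ is the largest term. By \cite[IV, \S3, Lemma~3]{Serre}, $s$ is the lower index corresponding to $v$. Substitute $X=\pi+\pi'Z$, where $\pi'\in\Omega$ has valuation $(1+s)/e$, and divide by $t\tau$. The equation reduces to $Q(\overline Z)=z$ with $Q\in\overline{\F}_p[Z]$ of degree $|G_s|=|G^v|$. If the degree exceeds one, there is no solution in $\overline{\F}_p(z)$. If it equals one, Hensel's lemma gives a solution in $\K$.
\end{proof}

\subsection{Sums of sets}
For a nonempty discrete set $V\subset\R$, let $\gap V$ be the supremum of the distances between consecutive elements, and let $\diam V=\sup V-\inf V$.

\begin{lemma}\label{lem:sums}
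Let $V_1,\dots,V_{s-1}$ be finite, and let $V_s$ be finite or an infinite set of integers bounded below. If $\gap V_{i+1}\le\diam V_i$ for all $i<s$, then $\gap(V_1+\dots+V_s)\le\gap V_1$.
\end{lemma}

\begin{proof}
The set $U=V_1+\dots+V_i$ has diameter at least $\diam V_i$. So the convex hulls of the translates of $U$ by consecutive elements of $V_{i+1}$ meet. Hence $\gap(U+V_{i+1})\le\gap U$.
\end{proof}

\section{Artin--Schreier systems indexed by words}\label{sec:words}

Consider a finite alphabet in which each letter $a$ has a parity $\pa(a)\in\{0,1\}$ and a function $f_a\in\F_p(x)^\times$. A \emph{factor} of a word is a nonempty block of consecutive letters. A \emph{word system} is a finite set $\W$ of nonempty words such that parities alternate in each word and $\W$ is closed under taking factors.

Let $R$ be the $\F_p$-algebra with basis $\{1\}\cup\W$, where the product of two words is their concatenation if this lies in $\W$, and is $0$ otherwise. Let $J$ be the nilpotent ideal spanned by $\W$. We extend scalars freely. We write $\varphi$ for the map that raises all coefficients to the power $p$, and $[w]Y$ for the coefficient of $w$ in $Y$. Put
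\[
 A_e=\sum_{\pa(a)=e}f_a\,a\quad(e=0,1),\qquad C=(1+A_0)(1+A_1),
\]
and consider the equation
\begin{equation}\label{eq:Lang}
 \varphi(Y)=CY,\qquad Y\in1+J\otimes\F_p(x)^{\mathrm{sep}}.
\end{equation}

This is a triangular system of Artin--Schreier equations, one for each word. Any two solutions differ on the right by an element of $1+J$. The coefficients of a solution therefore generate a Galois extension $L_\W/\F_p(x)$, and
\[
 \rho(\sigma)=Y^{-1}\sigma(Y)
\]
embeds its Galois group $G$ in the $p$-group $1+J$. A place is unramified if all $f_a$ are regular there, and it splits completely if all $f_a$ vanish there. If $\W'\subset\W$ is a word system, then $L_{\W'}\subset L_\W$ and $[L_\W:L_{\W'}]\le p^{|\W\setminus\W'|}$.

Fix a rational place $P$ of $\F_p(x)$. The \emph{weight} of $a$ at $P$ is $m_a=\max\{0,-\nu_P(f_a)\}$. Put $\mu(s)=p^{-\lfloor s/2\rfloor}$. For a word $w=a_1\cdots a_n$ with a \emph{marked} position $i$, the \emph{slot} of $a_j$ is $s(i,j)=\pa(a_i)+|j-i|$. Define
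\begin{equation}\label{eq:value}
 u(w,i)=\sum_{j=1}^nm_{a_j}\,\mu\bigl(s(i,j)\bigr),\qquad u(w)=\max_iu(w,i).
\end{equation}
We call $u(w)$ the \emph{value} of $w$. The word $w$ is \emph{sharp} at $P$ if no $f_{a_j}$ vanishes at $P$, the weights of $a_1$ and $a_n$ are positive, the maximum is attained at a single position $i$, and $p\nmid m_{a_i}$.

\begin{proposition}\label{prop:jumps}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $v>u(w)$ for all $w\in\W$, then $G^v=1$.
\item If $w\in\W$ is sharp at $P$, then $u(w)$ is a jump of $L_\W$ at $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v>0$ be rational. We use the notation of Lemma~\ref{lem:criterion} for the completion at $P$, regard $Y$ as defined over $\Omega$, and write $\deg=-\nu$. Write $\iota(A_e)=A_e+\Delta_e$. The coefficient $\iota(f_a)-f_a$ of $a$ in $\Delta_e$ has degree at most $m_a-v$. If $p\nmid m_a$, it equals $-m_a\xi f_a$ up to terms of smaller degree.

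By Lemma~\ref{lem:criterion}, $G^v=1$ exactly when $\varphi(Y')=\iota(C)Y'$ is solvable over $\K$. Setting $Y'=YH$, this is equivalent to the solvability of
\begin{equation}\label{eq:H}
 \varphi(H)=BH,\qquad B=Y^{-1}C^{-1}\iota(C)Y .
\end{equation}
Put $Y_0=\varphi(Y)$ and $Y_1=(1+A_1)Y$, and define $Y_{s+2}=\varphi^{-1}(Y_s)$ and $A_{s+2}=\varphi^{-1}(A_s)$ for $s\ge0$. The product of two letters of the same parity is zero. Hence
\[
 C^{-1}\iota(C)=(1-A_1)(1+\Delta_0)(1+A_1)(1+\Delta_1),
\]
and so
\begin{equation}\label{eq:B}
 B=(1+Y_1^{-1}\Delta_0Y_1)(1+Y_2^{-1}\Delta_1Y_2).
\end{equation}
Moreover $Y_s=(1+A_s)Y_{s+1}$ for all $s$. Thus for every large $S$,
\begin{equation}\label{eq:expand}
 Y_{e+1}=(1+A_{e+1})\cdots(1+A_{S-1})Y_S,\qquad
 Y_{e+1}^{-1}=Y_S^{-1}(1-A_{S-1})\cdots(1-A_{e+1}).
\end{equation}
The degrees of the nonzero coefficients of $Y_S^{\pm1}$ tend to $0$ as $S\to\infty$.

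The coefficient of $w=a_1\cdots a_n$ in $Y_{e+1}^{-1}\Delta_eY_{e+1}$ is the sum, over the positions $i$ with $\pa(a_i)=e$, of
\[
 T_i=[a_1\cdots a_{i-1}]Y_{e+1}^{-1}\cdot[a_i]\Delta_e\cdot[a_{i+1}\cdots a_n]Y_{e+1}.
\]
Insert \eqref{eq:expand}. In each resulting monomial, the letters on either side of $a_i$ come from factors $A_s$ whose indices $s>e$ increase strictly away from $a_i$, except that some outer letters may come from $Y_S^{\pm1}$. A letter $a_j$ taken from $A_s$ has $s\ge s(i,j)$ and $s\equiv s(i,j)\pmod2$, and it contributes degree at most $m_{a_j}\mu(s)$. Letting $S\to\infty$, we get
\begin{equation}\label{eq:Ti}
 \deg T_i\le u(w,i)-v .
\end{equation}

(a) We may assume that $v$ is rational. By \eqref{eq:B} and \eqref{eq:Ti}, $B\equiv1$ modulo the maximal ideal of $\K$. So \eqref{eq:H} can be solved by induction on the length of words, with coefficients in the maximal ideal.

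(b) We may replace $\W$ by the set of factors of $w$. Take $v=u(w)$, attained at $i$. The end letters have positive weight, so every proper factor of $w$ has smaller value.

In $T_i$, the monomial that takes each $a_j$, $j\ne i$, from $A_{s(i,j)}$ does occur, because parities alternate. It has degree exactly $0$. In any other monomial, $a_1$ or $a_n$ comes from a later factor or from $Y_S^{\pm1}$, so the degree is negative for large $S$. With \eqref{eq:B} and \eqref{eq:Ti} this gives
\[
 B\equiv1+cz\,w,\qquad c\in\overline{\F}_p^{\times},
\]
modulo the maximal ideal. A solution $H$ of \eqref{eq:H} would have integral coefficients, and the residue $y$ of $[w]H$ would satisfy $y^p-y=cz$. This is impossible in $\overline{\F}_p(z)$. Hence $G^v\ne1$, while $G^{v'}=1$ for $v'>v$ by (a).
\end{proof}

\section{Galois extensions with almost prescribed different}\label{sec:different}

Let $P_0,P_1,P_\infty$ be the places $x=0,1,\infty$ of $\F_p(x)$. This section proves the following result. It is essential that $\Gamma$ does not depend on $\beta$.

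\begin{proposition}\label{prop:approx}
There is a constant $\Gamma=\Gamma(p)$ with the following property. For every $\beta>0$ there are a constant $C$ and an infinite set $\mathcal N$ of positive integers with bounded gaps such that, for all $n\in\mathcal N$ and all real $\Delta\ge Cp^n$, there is a Galois extension $L/\F_p(x)$ of degree $p^n$ satisfying:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $P_0$ splits completely, and only $P_1$ and $P_\infty$ ramify;
\item there are $n$ distinct jumps at $P_\infty$, all larger than $\beta$;
\item $|\deg\Diff(L/\F_p(x))-\Delta|\le\Gamma$.
\end{enumerate}
\end{proposition}

In Sections~\ref{sub:cyclic} and~\ref{sub:copies} we use \eqref{eq:value} with positive real weights. All choices made there, and all implied constants, depend only on $p$. A \emph{$p$-unit} is a rational number whose numerator and denominator are prime to $p$. The $p$-units are dense in $\R$.

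\subsection{Cyclic words}\label{sub:cyclic}
Take four letters $X_i$, $i\in\Z/4\Z$, with $\pa(X_i)\equiv i\pmod 2$ and weights
\[
 \alpha_0=1,\qquad \alpha_1,\alpha_2,\alpha_3\in(1/400,\,1/200).
\]
A \emph{cyclic word} is a word $X_iX_{i+1}\cdots X_j$.

\begin{lemma}\label{lem:mark}
If a cyclic word contains $X_0$, its value is attained only at positions of $X_0$. Otherwise its value is the sum of its weights and is attained at a single position. Both statements remain true if the weight at each position is changed by less than $1/400$.
\end{lemma}

\begin{proof}
A word without $X_0$ is a factor of $X_1X_2X_3$. The best mark is $X_2$ if that letter occurs, and otherwise the word is a single letter.

For the other words, first use the weights $(1,0,0,0)$. Suppose that the mark is not at an $X_0$, and let $S_1\ge S_2$ be the contributions of the two sides. Move the mark to the nearest $X_0$ on the side of $S_1$. The slots of the letters $X_0$ on that side drop by $2$ or $4$, and those on the other side rise by $0$ or $2$. So $S_1$ becomes some $S'\ge\max\{1,pS_1\}$, and the total gain is at least
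\[
 S'-S_1-(1-1/p)S_2\ge(1-1/p)^2S'\ge1/4 .
\]
For any marking $\sum_j\mu(s(i,j))\le7$. Changing every weight by less than $1/100$ therefore cannot cancel this gain.
\end{proof}

Mark an $X_0$ that has $l$ letters to its left and $r$ to its right. The sum in \eqref{eq:value} is then $u_\infty-\theta(l,r)$, where
\[
 u_\infty=\sum_{j\in\Z}\alpha_j\mu(|j|),\qquad
 \theta(l,r)=\sum_{j>l}\alpha_{-j}\mu(j)+\sum_{j>r}\alpha_j\mu(j).
\]
We have
\begin{equation}\label{eq:scaling}
 \theta(l,r)\asymp\mu(l)+\mu(r),\qquad\theta(l+4,r+4)=p^{-2}\theta(l,r).
\end{equation}

\begin{lemma}\label{lem:forms}
As linear forms in $\alpha_0,\dots,\alpha_3$, the $\theta(l,r)$ with $l,r\ge0$ are pairwise distinct, except that $\theta(2m,2m-1)=\theta(2m-1,2m)$ for $m\ge1$.
\end{lemma}

\begin{proof}
The coefficient of $\alpha_1$ is $(\mu(j)+\mu(j'))/(1-p^{-2})$, where $j>l$ is minimal with $j\equiv3\pmod4$ and $j'>r$ is minimal with $j'\equiv1\pmod4$. Here $\mu(j)$ is an odd power of $p$ and $\mu(j')$ is an even power, so the coefficient determines $j$ and $j'$. The same applies to $\alpha_3$. Hence the form determines $a=\lceil l/2\rceil$ and $b=\lceil r/2\rceil$.

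Replacing $l=2a-1$ by $2a$ subtracts $\alpha_{2a}p^{-a}$, and replacing $r=2b-1$ by $2b$ subtracts $\alpha_{2b}p^{-b}$. These terms agree only if $a=b$.
\end{proof}

Let $\gamma_m=X_{-2m}\cdots X_{2m-1}$, the word of length $4m$ that admits the marking $(2m,2m-1)$.

There is a constant $c_1\ge4$ such that, if $|l-r|>c_1$, moving the mark four places towards the longer side at least halves $\theta$. Call $(l,r)$ \emph{balanced} if $|l-r|\le c_1$. By \eqref{eq:scaling}, the coincidences between values of $\theta$ on balanced pairs amount to finitely many linear equations in the $\alpha_i$. We fix $p$-units $\alpha_1,\alpha_2,\alpha_3$ for which only the coincidences of Lemma~\ref{lem:forms} occur, and for which the six cyclic words without $X_0$ have distinct values.

The values of $\theta$ on balanced pairs form finitely many geometric progressions of ratio $p^{-2}$. So there is $\kappa\in(0,1)$ such that any two distinct ones differ by a factor of at least $1+\kappa$.

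It follows that a cyclic word $w$ containing $X_0$ has a unique best marking $(l,r)$. This marking is balanced, and every other marking at an $X_0$ has $\theta$ larger by a factor of at least $1+\kappa$. With $\eta(w)=\max\{\mu(l),\mu(r)\}$ and $|w|$ the length of $w$, we have
\begin{equation}\label{eq:eta}
 u_\infty-u(w)\asymp\eta(w)\asymp p^{-|w|/4},\qquad\eta(w)\ge p^{-|w|/4}.
\end{equation}
Two different cyclic words have the same value only if their best markings are $(2m,2m-1)$ and $(2m-1,2m)$. We then call them \emph{twins}. Twins have the same length and the same $\eta$, and one of them is $\gamma_m$.

\subsection{Copies, zones and windows}\label{sub:copies}
We enlarge the alphabet by finitely many \emph{initial} and \emph{terminal copies} of the $X_i$. A copy of $X_i$ has the parity of $X_i$ and weight $\alpha_i+\varepsilon\delta$, where $\delta\in(-1,1)$ is its \emph{offset}. A word \emph{over} the cyclic word $w$ is obtained by optionally replacing the first letter by an initial copy and optionally replacing the last letter by a terminal copy.

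Let $\W^\circ$ be the set of such words that contain at most one copy. Call a cyclic word \emph{main} if it contains $X_0$ and has length at least $2$. A \emph{leaf} is a word over a main word with both ends replaced. Every proper factor of a leaf lies in $\W^\circ$.

The copies change each $\theta(l,r)$ by a factor $1+O(\varepsilon)$. We can therefore fix $\varepsilon\in(0,1/400)$ so that the following two statements hold for all offsets.
\begin{itemize}
\item A word $w'$ over a cyclic word $w$ containing $X_0$ has the same unique best marking $(l,r)$ as $w$, and
\begin{equation}\label{eq:offsets}
 u(w')=u(w)+\varepsilon\bigl(\delta'\mu(l)+\delta\mu(r)\bigr).
\end{equation}
Here $\delta',\delta$ are the offsets of the initial and terminal copy in $w'$, taken to be $0$ when the copy is absent.
\item For cyclic words $w$ containing $X_0$, the intervals $u(w)+\varepsilon\eta(w)[-2,2]$ are pairwise disjoint, except that twins have the same interval.
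\end{itemize}

The \emph{zone} of a main word $w$ is $u(w)+\varepsilon\eta(w)[-1,1]$. For an integer $h$, chosen below, we cut each zone into $h$ open intervals of equal length, called \emph{windows}. By \eqref{eq:eta} there is $c_2\ge1$, independent of $h$, such that
\begin{equation}\label{eq:lengths}
 |D'|\le c_2|D|\quad\text{whenever the window $D'$ lies to the right of the window $D$.}
\end{equation}

We use two kinds of copies.
\begin{itemize}
\item \emph{Special copies.} Put $B=2p^3+4$, and let $\mathcal J$ be the set of integers in $(B,2B)$ that are prime to $p$. There is one initial copy $Z$ of $X_0$, and one terminal copy $Z_j$ of $X_0$ for each $j\in\mathcal J$. Their offsets lie in $(-1/2,1/2)$. The \emph{special leaves} are
\[
 \zeta_{k,j}=ZX_1X_2\cdots X_{4k-1}Z_j\qquad(k\ge1,\ j\in\mathcal J).
\]
\item \emph{Ordinary copies.} Each $X_i$ has an initial copy with offset close to $j/h$ for every integer $j$ with $|j|<h$. It also has a terminal copy with offset close to $\sqrt2j/h$ for every integer $j$ with $\sqrt2|j|<h$. A leaf is \emph{ordinary} if both its copies are ordinary.
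\end{itemize}
Let $\W^*$ consist of $\W^\circ$ and all special leaves. Finitely many words of $\W^*$ lie over non-main words, and their values are below all zones. By \eqref{eq:offsets}, the value of every other word of $\W^*$ lies in a zone.

\begin{lemma}\label{lem:windows}
There is a constant $c_3$ such that, for every $M\ge1$, one can choose $h$ and the offsets so that all weights are $p$-units and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Apart from the $\gamma_m$, the words of $\W^*$ and the ordinary leaves have pairwise distinct values.
\item The closure of a window contains the values of at most $c_3$ words of $\W^*$.
\item Every open subinterval of a window $D$ of length $|D|/M$ contains the value of an ordinary leaf over a main word with that zone.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the ordinary offsets within $1/(8Mh)$ of their nominal positions. Rescale the zone of $w$ to $[-1,1]$, so that windows have length $2/h$. By \eqref{eq:offsets}, a word over $w$ then has value $a\delta'+b\delta$, where $a=\mu(l)/\eta(w)$ and $b=\mu(r)/\eta(w)$. The pair $(a,b)$ runs through a finite set of pairs of powers of $p$ with $\max\{a,b\}=1$.

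(b) The numbers $a\delta'$ from ordinary initial copies are at least $a/(2h)$ apart, and similarly for the numbers $b\delta$. A zone belongs to at most two main words, and at most $2B+2$ words of $\W^*$ over each of them contain a special copy. This gives a bound independent of $h$ and $M$.

(c) The ratio $\sqrt2b/a$ is irrational. By Kronecker's theorem there is an integer $R_0$ such that, for all the pairs $(a,b)$, every point of $[-3,3]$ is within $1/(4M)$ of some $ia+\sqrt2jb$ with $|i|,|j|\le R_0$.

Given $y\in[-1,1]$, put $i_0=yh/(a+b)$ and $j_0=i_0/\sqrt2$, so that $i_0a+\sqrt2j_0b=yh$. There are integers $i,j$ within $R_0+1$ of $i_0,j_0$ with $|ia+\sqrt2jb-yh|\le1/(4M)$. Since $a+b>1$, we have $|i|<h$ and $\sqrt2|j|<h$ once $h$ is large. The corresponding leaf has value within $1/(2Mh)$ of $y$. Apply this to the midpoint of the subinterval.

(a) We only need to compare words over the same cyclic word, over twins, or over cyclic words without $X_0$. Different words over the same cyclic word use different sets of copies. Twins have different first letters and different last letters, so words over them never share a copy. Thus the values in question are distinct affine functions of the offsets, except for the twins themselves. Since there are finitely many pairs $(a,b)$, the offsets only have to avoid finitely many hyperplanes. This is an open dense condition, so the weights can be taken to be $p$-units.
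\end{proof}

We apply the lemma with $M=4c_2p^{2c_3+1}$. The alphabet and its weights are now fixed.

\subsection{The fields}
Let $\beta$ be given. Choose a large positive integer $\lambda$ prime to $p$ such that $\lambda$ times each weight is an integer larger than $\beta$. Let $N$ be large in terms of $\lambda$, and put $N'=\lfloor N/2\rfloor$ and $b=4pB+1$. Let
\[
 D_1<D_2<\dots<D_s
\]
be the windows in the zones of the main words of length at most $4N$. The window $D_1$ does not depend on $N$. We make two kinds of choices.
\begin{itemize}
\item A \emph{coarse choice} consists of an integer $b_0>2b$ prime to $p$ and elements $j_1,\dots,j_{N'}\in\mathcal J$.
\item A \emph{fine choice} consists of an integer $y_1\in\lambda D_1$, prime to $p$ and not in $\lambda u(\W^*)$, and of ordinary leaves $w_2,\dots,w_s$ with $y_i:=\lambda u(w_i)\in\lambda D_i$.
\end{itemize}
Let $\W_N^\circ$ be the set of words of $\W^\circ$ of length at most $4N$, and let $O$ be a new letter of parity $0$. Then
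\[
 \W=\W_N^\circ\cup\{\zeta_{k,j_k}:1\le k\le N'\}\cup\{w_2,\dots,w_s\}\cup\{O\}
\]
is a word system. For a letter $a$ put
\[
 f_a=\frac{x^{m+m'}}{(x-1)^{m'}} .
\]
Here $m$ is $\lambda$ times the weight of $a$, with $m=y_1$ for $a=O$. The exponent $m'$ is $b$ for $Z$, is $j$ for $Z_j$, is $b_0$ for $O$, and is $0$ for all other letters. So $a$ has weight $m$ at $P_\infty$ and weight $m'$ at $P_1$.

Put $L=L_\W$, $G=\Gal(L/\F_p(x))$ and $n=|\W|-N$. Property (i) of Proposition~\ref{prop:approx} is clear. The number $n$ does not depend on the choices. It tends to infinity with $N$, in bounded steps. We let $\mathcal N$ be the set of its values for large $N$.

\begin{lemma}\label{lem:degree}
We have $|G|=p^n$. The jumps at $P_\infty$ are the $n$ distinct numbers $y_1$ and $\lambda u(w)$, for $w\in\W\setminus\{O,\gamma_1,\dots,\gamma_N\}$. In particular \textup{(ii)} holds.
\end{lemma}

\begin{proof}
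Every word of $\W$ is sharp at $P_\infty$. By Proposition~\ref{prop:jumps}(b) and Lemma~\ref{lem:windows}(a), the listed numbers are distinct jumps, and they exceed $\beta$. It remains to show that $|G|\le p^n$.

Define an algebra homomorphism $R\to M_4\bigl(\F_p[T]/(T^{4N+1})\bigr)$ by sending $X_i$ to $TE_{i,i+1}$, with indices modulo $4$, and all other letters to $0$. The image of $C$ is a product of elementary matrices, so it has determinant $1$. By \eqref{eq:Lang}, $\det Y$ is fixed by $\varphi$ and so has coefficients in $\F_p$. Therefore $\det\rho(\sigma)=1$ for all $\sigma\in G$.

For $1\le m\le N$, the coefficient of $T^{4m}$ in $\det\rho(\sigma)$ is the sum of the coefficients of the four cyclic words of length $4m$, plus a polynomial in the coefficients of shorter words. Hence $\rho(\sigma)$ is determined by its coefficients at the $n$ words other than $\gamma_1,\dots,\gamma_N$.
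\end{proof}

Write $d_\infty$ for the different exponent at $P_\infty$, and $\sigma_1$ for the ratio $d_{P_1}/e_{P_1}$. Then
\begin{equation}\label{eq:total}
 \deg\Diff(L/\F_p(x))=d_\infty+p^n\sigma_1 .
\end{equation}

\subsection{The leading digits}

\begin{lemma}\label{lem:coarse}
The number $\sigma_1$ depends only on the coarse choice. Its values form a set that is unbounded above, has gaps at most $2p^{-3N'}$, and has minimum bounded independently of $N$.
\end{lemma}

\begin{proof}
In this proof, weights and values are taken at $P_1$, and $I^v$ denotes the ramification groups of $L$ there. Let $L_0\subset L_1$ be the fields of the word systems $\W_N^\circ$ and $\W_N^\circ\cup\{w_2,\dots,w_s\}$. The field $L_0$ is independent of all choices. The ordinary leaves involve only functions regular at $P_1$, so $L_1/L_0$ is unramified above $P_1$.

A word in the system of $L_1$ has at most one letter of positive weight, so its value is at most $b$. By Proposition~\ref{prop:jumps}(a), $I^v\subset\Gal(L/L_1)$ for $v>b$. This group has order at most $p^{N'+1}$.

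Marking $Z$ in $\zeta_{k,j}$ gives $b+jp^{-2k}$. Any other marking puts $Z$ in a slot at least $2$, and gives at most $b/p+2B<b$. So $\zeta_{k,j}$ is sharp, and so is $O$. By Proposition~\ref{prop:jumps}(b), $L$ has the jumps
\[
 v_0=b_0,\qquad v_k=b+j_kp^{-2k}\quad(1\le k\le N'),
\]
and $v_0>v_1>\dots>v_{N'}>b$.

These $N'+1$ jumps account for all of $\Gal(L/L_1)$. For $v>b$ we therefore have $|I^v|=p^{\#\{k:\,v_k\ge v\}}$. For $v\le b$, the order $|I^v|$ is $p^{N'+1}$ times the order of the corresponding group of $L_0$. Now \eqref{eq:Hilbert} gives
\[
 \sigma_1=\sigma^*+\Bigl(1-\frac1p\Bigr)\Bigl(b_0+\sum_{k=1}^{N'}j_kp^{-3k}\Bigr),
\]
where $\sigma^*$ is independent of all choices and $|\sigma^*|\le b+1$.

The set $\mathcal J$ has gaps at most $2$ and diameter at least $B-4=2p^3$. The set of admissible $b_0$ has gaps at most $2$. Apply Lemma~\ref{lem:sums} to $p^{-3N'}\mathcal J,\dots,p^{-3}\mathcal J$ and the set of $b_0$, in this order.
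\end{proof}

\subsection{The remaining digits}

\begin{lemma}\label{lem:fine}
There are constants $\Gamma,c_4>0$, depending only on $p$, with the following property. For all large $N$ there is an interval $\mathcal I\subset[0,(\lambda u_\infty+1)p^n]$ of length $c_4p^{n-N}$ such that, for every coarse choice, each point of $\mathcal I$ is within $\Gamma$ of $d_\infty$ for some fine choice.
\end{lemma}

\begin{proof}
First fix the coarse choice. Let $\Sigma$ be the set of jumps at $P_\infty$ other than $y_1,\dots,y_s$. It does not depend on the fine choice. Put
\[
 \chi(v)=p^{\#\{v'\in\Sigma:\ v'<v\}},\qquad \chi_i=\chi(\inf\lambda D_i).
\]
For $v\in\lambda D_i$, the index $[G:G^v]$ is $p^{i-1}\chi(v)$ if $v\le y_i$, and is $p^i\chi(v)$ if $v>y_i$. Outside the intervals $\lambda D_i$ it does not depend on the fine choice. By \eqref{eq:digits},
\[
 d_\infty=\mathrm{const}+\sum_{i=1}^s(p-1)p^{i-1}\int_{\inf\lambda D_i}^{y_i}\chi(v)\,dv .
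\]
Let $V_i$ be the set of possible values of the $i$-th summand.

By Lemma~\ref{lem:windows}(b), we have $\chi_i\le\chi\le p^{c_3}\chi_i$ on $\lambda D_i$, and $\chi_{i+1}\le p^{c_3}\chi_i$. The possible $y_i$ range over at least half the length of $\lambda D_i$. For $i\ge2$ this follows from Lemma~\ref{lem:windows}(c), and for $i=1$ it holds because $\lambda$ is large. Hence
\begin{equation}\label{eq:diam}
 \diam V_i\ge\tfrac12(p-1)p^{i-1}\chi_i\,\lambda|D_i| .
\end{equation}
Using Lemma~\ref{lem:windows}(c), \eqref{eq:lengths} and the value of $M$, we get
\[
 \gap V_{i+1}\le(p-1)p^{i+2c_3}\chi_i\,\frac{\lambda|D_{i+1}|}{M}\le\diam V_i .
\]
Consecutive possible values of $y_1$ differ by at most $2(c_3+1)$, so
\[
 \gap V_1\le\Gamma:=2(c_3+1)(p-1)p^{c_3}\chi_1 .
\]
The number $\chi_1$ only counts words over non-main words. Thus $\Gamma$ is independent of $\lambda$, $N$ and the coarse choice. By Lemma~\ref{lem:sums}, the possible values of $d_\infty$ have gaps at most $\Gamma$.

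It remains to find an interval that lies in the convex hull of these values for every coarse choice. Fix $y_1,\dots,y_{s-1}$, and let $d^-<d^+$ be the values of $d_\infty$ for the smallest and the largest $y_s$. We have $p^s\chi_s\ge p^{n-c_3}$, and $|D_s|\ge2\varepsilon p^{-N}/h$ by \eqref{eq:eta}. So \eqref{eq:diam} gives $d^+-d^-\ge3c_4p^{n-N}$ for a constant $c_4>0$.

Now change the coarse choice. The special leaves used have length at most $2N+1$. By \eqref{eq:eta}, all cyclic words of length between $2N+O(1)$ and $4N$ have larger value than any of them. These words provide at least $3N$ jumps when $N$ is large. So the largest $3N$ jumps at $P_\infty$ do not change, and by \eqref{eq:digits} the numbers $d^\pm$ move by at most $(\lambda u_\infty+1)p^{n-3N}$. For large $N$ this is less than $c_4p^{n-N}$. We may thus take for $\mathcal I$ an interval of length $c_4p^{n-N}$ centred in $[d^-,d^+]$, for any one coarse choice. Finally, $d^+\le(\lambda u_\infty+1)p^n$ by \eqref{eq:digits}.
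\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Only (iii) remains. For large $N$ we have $2p^{n-3N'}<c_4p^{n-N}$. By Lemma~\ref{lem:coarse}, there is a constant $C$ independent of $N$ such that every $\Delta\ge Cp^n$ admits a coarse choice with $\Delta-p^n\sigma_1\in\mathcal I$. Lemma~\ref{lem:fine} then gives a fine choice with $|d_\infty-(\Delta-p^n\sigma_1)|\le\Gamma$, and this choice does not affect $\sigma_1$. Now use \eqref{eq:total}.
\end{proof}

\section{Lower bounds in every genus}\label{sec:lower}

One further Artin--Schreier extension, with small jumps, removes the error $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:base}]
We may assume that $S\ne\varnothing$. Choose places $Q_1,Q_2\notin S$ of $E$ whose degrees $d_1,d_2$ are distinct large primes different from $p$, and put $m=d_1+d_2$.

By the Chebotarev theorem for ray class fields \cite[Chapter 9]{Rosen}, every ray class modulo $\sum_{P\in S}P$ of sufficiently large degree contains a place. So there are a place $Q_0$ and a function $y\in E$ with divisor $Q_0-Q_1-Q_2$ and with $y\equiv1$ at all places of $S$. Put $x=1-y$. Then $x$ vanishes on $S$. The extension $E/\F_p(x)$ is separable, and it is unramified above $P_1$ and $P_\infty$.

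Apply Proposition~\ref{prop:approx} with $\beta=10d_1d_2+4m\Gamma$. Given a large $g$ with $2g\equiv2g_E\pmod{p-1}$ and an integer $n\in\mathcal N$, define $\Delta$ by
\[
 pm\Delta=2g-2-p^{n+1}(2g_E-2)-(p-1)(10d_1d_2+2m\Gamma).
\]
There is a constant $C'$ such that $\Delta\ge Cp^n$ whenever $g\ge C'p^n$. Take the largest $n\in\mathcal N$ with $g\ge C'p^n$. Since $\mathcal N$ has bounded gaps, $p^n\ge cg$ for a constant $c>0$.

Let $L$ be the field given by the proposition, and put $\Delta_L=\deg\Diff(L/\F_p(x))$. The extension $EL/E$ has the same $n$ jumps at $Q_1$ and $Q_2$ as $L$ has at $P_\infty$. Thus it has degree $p^n$. It splits completely at $S$, and $\deg\Diff(EL/E)=m\Delta_L$. Since $p-1$ divides $\Delta_L$, the number
\[
 R=\frac{2g-2-p^{n+1}(2g_E-2)-pm\Delta_L}{p-1}
\]
is an integer. It is even if $p=2$. The inequality $|\Delta_L-\Delta|\le\Gamma$ gives $10d_1d_2\le R\le\beta$.

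We claim that
\[
 R=d_1(b_1+1)+d_2(b_2+1)
\]
for some positive integers $b_1,b_2$ prime to $p$. If $p=2$, write $R/2$ as a combination of $d_1$ and $d_2$ with positive coefficients. If $p$ is odd, the integer solutions are $(b_1+kd_2,\,b_2-kd_1)$ with $k\in\Z$, and at least three consecutive values of $k$ give positive ones. The conditions $p\nmid b_i$ exclude at most two classes of $k$ modulo $p$. This proves the claim. Note that $b_i<\beta$.

As $d_1$ and $d_2$ are large, the Riemann--Roch theorem gives $f\in E$ that has pole divisor $b_1Q_1+b_2Q_2$ and vanishes on $S$. Put
\[
 F=EL(w),\qquad w^p-w=f .
\]
Then $F/E$ is a Galois $p$-extension in which $S$ splits completely. At $Q_i$ it has $n+1$ jumps, namely $b_i$ and the $n$ larger jumps of $L$. So $[F:E]=p^{n+1}$, the place $Q_i$ is totally ramified, and $F$ has full constant field $\F_q$.

By \eqref{eq:digits}, the different exponent at $Q_i$ is $(p-1)(b_i+1)+p\,d_\infty$. Away from $Q_1$ and $Q_2$ the extension $F/EL$ is unramified. The Hurwitz formula gives
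\[
 2g_F-2=p^{n+1}(2g_E-2)+pm\Delta_L+(p-1)R=2g-2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In every genus there is a function field over $\F_p$ with a rational place, for instance a suitable quadratic extension of $\F_p(x)$. Choose one in each of the genera $0,1,\dots,p-1$, and apply Theorem~\ref{thm:base} to it, with $S$ consisting of that place.

Every large $g$ satisfies \eqref{eq:congruence} for one of these finitely many fields $E$. The group $G=\Gal(F/E)$ then has order at least $cg$ and acts regularly on the rational places above $S$. For the finitely many remaining $g$, take $G=1$ and decrease the constant.
\end{proof}

\section{Upper bounds when $g-1$ is prime}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $F/\F_q$ have genus $g$ with $\ell=g-1$ prime, and put $A=\Aut(F/\F_q)$. There are finitely many function fields of each genus over $\F_q$. So we may assume that $\ell>\max\{p,\,(1+\sqrt q)^4\}$, and in particular $\ell>5$.

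We first show that $\ell\nmid|A|$. Suppose that an automorphism of order $\ell$ has $k$ geometric fixed points and a fixed field of genus $g'$. Then $2\ell=\ell(2g'-2)+(\ell-1)k$. So $\ell\mid k$, which forces $k=0$ and $g'=2$. By class field theory, $\ell$ divides the class number of a field of genus $2$. This class number is at most $(1+\sqrt q)^4$, a contradiction.

The greatest common divisor of the lengths of the $A$-orbits on the geometric points divides $|A|$. By the Hurwitz formula it also divides $2g-2$. Hence it is at most $2$.

Let $A_0$ be the largest solvable normal subgroup of $A$. Put $G=A/A_0$, and let $\mathcal X$ be the curve of $F^{A_0}$. If $\mathcal X$ has genus at most $1$, then $|G|$ is bounded in terms of $q$, and \eqref{eq:SXX} applied to $A_0$ finishes the proof. Otherwise
\[
 \frac{2g-2}{|A|}\ge\epsilon:=\frac{2g_{\mathcal X}-2}{|G|},
\]
and it suffices to bound $\epsilon$ from below. We assume that $\epsilon<1/(42q^4)$ and show that some point stabilizer has index at most $12q^4$ in $G$. Point stabilizers are solvable, so \eqref{eq:SXX} then gives the required bound.

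The group $G$ has no nontrivial solvable normal subgroup. The lengths of its orbits on $\mathcal X(\overline{\F}_q)$ again have greatest common divisor at most $2$. Since $\epsilon<1/42$, the quotient $\mathcal X/G$ is rational and some orbit is wildly ramified. In the formula $\epsilon=-2+\sum d_i/e_i$, summed over the short orbits, a wild orbit contributes at least $1$. Every short orbit contributes at least $1/2$, and at least $2/3$ if $e_i>2$. So there are at most two short orbits, or there are three and two of them have length $|G|/2$. If there are one or three, the wild orbit has length at most $4$, and we are done.

Suppose that there are two short orbits $\Omega_1,\Omega_2$, with stabilizers of orders $e_1,e_2$. Let $m_i$ be the part of $e_i$ prime to $p$. Number the orbits so that $e_2/m_2$ divides $e_1/m_1$. Then $\Omega_1$ is wild, and
\begin{equation}\label{eq:lcm}
 |G|=k\operatorname{lcm}(e_1,e_2),\qquad|\Omega_1|=\frac{k\,m_2}{\gcd(m_2,e_1)},\qquad k\in\{1,2\}.
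\end{equation}
Let $T$ be a cyclic subgroup of order $m_2$ in the stabilizer of a point of $\Omega_2$. Every $T$-orbit on $\Omega_1$ has length divisible by $m_2/\gcd(m_2,e_1)$. So $T$ has one orbit on $\Omega_1$, or two of equal length. The kernel of the action of $G$ on $\Omega_1$ is solvable, hence trivial. As $T$ is cyclic, it acts regularly on each of its orbits.

The $q$-Frobenius commutes with $G$. Its fourth power $\Psi$ preserves $\Omega_1$ and each $T$-orbit in it. All cycles of $\Psi$ on $\Omega_1$ have the same length $f$, because $G$ is transitive. On each $T$-orbit, $\Psi$ acts as an element of $T$. Hence the cycles of $\Psi$ are the orbits of the subgroup $T'\le T$ of order $f$.

The stabilizer in $G$ of a cycle acts on that cycle through a cyclic group, with solvable kernel. It is therefore solvable, and so $G$ acts faithfully on the set of cycles. Thus $T'=1$ and $f=1$. The points of $\Omega_1$ are then rational over $\F_{q^4}$, and the action on a tangent space shows that $m_1\mid q^4-1$.

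Hilbert's formula gives $d_1\ge(e_1-1)+(e_1/m_1-1)$ and $d_2\ge e_2-1$. Therefore
\[
 \epsilon\ge\frac1{m_1}-\frac2{e_1}-\frac1{e_2}>\frac1{q^4}-\frac3{\min\{e_1,e_2\}} ,
\]
and so $\min\{e_1,e_2\}<6q^4$. By \eqref{eq:lcm} we have $|G|\le2e_1e_2$. Hence the larger stabilizer has index less than $12q^4$.
\end{proof}

\section{Conclusion}

Table~\ref{tab:orders} lists the order of magnitude, for fixed $q$, of the largest group of each type in genus $g$. The upper bound for $p$-solvable groups is also proved in \cite{SXX}.

\begin{table}[htbp]
\centering
\caption{The largest automorphism groups in genus $g$ over $\F_q$.}\label{tab:orders}
\begin{tabular}{@{}llcll@{}}
\toprule
Groups & Genera & Order & Lower bound & Upper bound\\
\midrule
abelian & all & $g/\log g$ & \cite{KWZ} & \cite{MaXing,MXX}\\
$p$-groups, solvable, $p$-solvable & all & $g$ & Theorem~\ref{thm:main} & \cite{SXX}\\
arbitrary & $g-1$ prime & $g$ & Theorem~\ref{thm:main} & Theorem~\ref{thm:prime}\\
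\bottomrule
\end{tabular}
\end{table}

Our constant $c_p$ is effective but extremely small. Over $\mathbb C$, the lower limit corresponding to the one in Corollary~\ref{cor:order} equals $8$. We do not know the value of $\liminf_g a_q(g)/g$ for any $q$, nor whether it is bounded away from zero as $p$ varies.

\end{document}
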